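\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hess}{\operatorname{Hess}}

\title{The K\"ahler--Einstein metric on the third del Pezzo surface is transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No formula is known for the toric K\"ahler--Einstein metric on $\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$. We prove that this metric is not algebraic in holomorphic coordinates, even locally. In symplectic coordinates, we prove that it is not rational, and that the gradient of its potential is not a real linear combination of logarithms of algebraic functions. The last statement holds for the K\"ahler--Einstein potential of every centrally symmetric convex body in the plane other than a parallelogram. The proofs use no numerical input.
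\end{abstract}

\tableofcontents

\section{Introduction}

A K\"ahler metric with K\"ahler form $\omega$ is \emph{K\"ahler--Einstein} if its Ricci form is a constant multiple of $\omega$. Such metrics are usually obtained from existence theorems, which give no formula. Torus symmetry offers the best hope of finding one, because it reduces the Einstein condition to a real Monge--Amp\`ere equation on a polytope.

Exactly three compact toric surfaces carry K\"ahler--Einstein metrics. Two of them are $\mathbb{CP}^2$ and $\mathbb{CP}^1\times\mathbb{CP}^1$, whose metrics are classical. The third is the blow-up $M$ of $\mathbb{CP}^2$ at three non-collinear points. Its moment polytope is the hexagon
\begin{equation}\label{hexagon}
|x_1|\le1,\qquad |x_2|\le 1,\qquad |x_1+x_2|\le 1.
\end{equation}
The K\"ahler--Einstein metric $g_{\mathrm{KE}}$ on $M$ exists by work of Siu \cite{Siu} and Tian--Yau \cite{TY}, and is unique up to scale and automorphisms \cite{BM}.

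Abreu \cite[Section 3.1]{Abreu} posed the problem of writing $g_{\mathrm{KE}}$ down explicitly. The analogous problem on quadrilaterals has been solved \cite{ACGT,Legendre}, but for the hexagon only approximations have been found \cite{BD,Doran}. Recently Buttsworth, Hadden, Heyes, Platt and Wiseman \cite{BHHPW} certified an extremely accurate approximation. They single out $g_{\mathrm{KE}}$ as the one compact toric K\"ahler--Einstein four-manifold without a closed form. The purpose of this paper is to prove that formulae of the expected kinds do not exist.

We call an analytic function \emph{algebraic} if it satisfies a non-trivial polynomial equation whose coefficients are polynomials in the variables. No bound on the degree is assumed, and the function need not be expressible by radicals. A toric K\"ahler metric is described by a convex function $u$ on its polytope, the \emph{symplectic potential}.

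\begin{definition}\label{def:logalg}
A symplectic potential $u$ is \emph{log-algebraic} if, on some non-empty open set,
\[
\nabla u=\sum_{k=1}^N b_k\log f_k,
\]
where $b_k\in\R^2$ and the $f_k$ are nowhere vanishing, possibly complex-valued, algebraic functions of $x$.
\end{definition}

Guillemin's potentials \cite{Guillemin} are log-algebraic. So are the explicit K\"ahler--Einstein potentials on triangles and quadrilaterals, which come from integrating rational functions with simple real poles.

\begin{theorem}\label{main}
Let $g_{\mathrm{KE}}$ be the K\"ahler--Einstein metric on $\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$ and let $u$ be its symplectic potential.
\begin{enumerate}
\item[(i)] Let $z=(z_1,z_2)$ be local holomorphic coordinates given by rational functions on $M$. On no non-empty open set are all coefficients of $g_{\mathrm{KE}}$ algebraic functions of $(z,\bar z)$.
\item[(ii)] The potential $u$ is not log-algebraic.
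\item[(iii)] The entries of $\Hess u$ are not all rational functions of $x$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) follow from a classification which does not require the moment image to be a polygon.

\begin{theorem}\label{classification}
Let $P\subset\R^2$ be a convex body with $P=-P$. The K\"ahler--Einstein symplectic potential of $P$ is log-algebraic if and only if $P$ is a parallelogram.
\end{theorem}

As a consequence, allowing logarithms and arbitrary powers of the toric coordinates does not help either.

\begin{corollary}\label{powers}
Let $z_1,z_2$ be the standard coordinates on the open orbit of $M$. The function $\det\big((g_{\mathrm{KE}})_{j\bar k}\big)$ is transcendental over the field generated over $\C$ by $\log|z_1|$, $\log|z_2|$ and all monomials $|z_1|^{a}|z_2|^{b}$ with $a,b\in\C$.
\end{corollary}

The closest earlier results concern metrics induced by maps into projective space. Arezzo, Loi and Zuddas \cite[Proposition 4.2]{ALZ} proved that $g_{\mathrm{KE}}$ is not of this kind. See \cite{MS,DS} for further toric results, and Caib\u ar--Loi \cite{CL} for all compact surfaces. These works exclude K\"ahler potentials which are logarithms of \emph{polynomials}. Theorem \ref{main}(i) excludes every local potential $f_0+\sum c_k\log f_k$ with constants $c_k$ and \emph{algebraic} functions $f_k$. The new difficulty is that an algebraic solution may be multivalued, with unknown degree and branch locus. In symplectic coordinates, some special ans\"atze were examined by Dammerman \cite{Dammerman}.

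Theorem \ref{main} does not rule out every conceivable formula. In particular, we do not exclude that $\Hess u$ is algebraic and irrational, with $d(\nabla u)$ having a non-real residue or a pole of higher order. Nor do we treat arbitrary towers of transcendental functions.

The strategy for Theorem \ref{classification} is as follows:
\begin{itemize}
\item use the central symmetry to pass to imaginary coordinates, where the metric becomes a K\"ahler--Einstein metric of negative scalar curvature;
\item show that, in suitable variables, a log-algebraic solution continues through all its branch curves until the moment map becomes infinite;
\item expand the solution at infinity, and show that only a product metric has an admissible expansion.
\end{itemize}
The first step is the K\"ahler duality studied in \cite{LMZ}. The variables in the second step give a Toda-type equation, as in \cite{LeBrun,PP}. The third step is a Painlev\'e test in the sense of \cite{WTC}, and the compatibility condition in Section \ref{cubic} plays the role of Fefferman's obstruction \cite{Fefferman,CE}.

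The paper is organised as follows:
\begin{itemize}
\item Section \ref{prelim} derives the equations and attaches a real algebraic surface to a log-algebraic potential.
\item Section \ref{continuation} carries out the continuation.
\item Section \ref{asymptotics} analyses the expansion at infinity and proves Theorem \ref{classification}.
\item Section \ref{applications} proves Theorem \ref{main} and Corollary \ref{powers}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{The toric K\"ahler--Einstein equation}

Let $P\subset\R^2$ be a convex body with barycentre $0$. By \cite[Theorem 1.1]{BB}, there is a smooth convex function $\varphi:\R^2\to\R$ such that
\begin{equation}\label{MA}
\det\Hess\varphi=e^{-\varphi}
\end{equation}
and $\nabla\varphi$ is a diffeomorphism onto the interior $P^o$. It is unique up to translation of its argument $\xi\in\R^2$, and we normalise it by $\nabla\varphi(0)=0$. It is real-analytic by elliptic regularity. By uniqueness it inherits the linear symmetries of $P$.

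The \emph{K\"ahler--Einstein symplectic potential} of $P$ is the Legendre transform $u$ of $\varphi$. Thus
\begin{equation}\label{legendre}
x=\nabla\varphi,\qquad \xi=\nabla u,\qquad \varphi=x\cdot\nabla u-u,\qquad
F:=e^{-\varphi}=\frac1{\det\Hess u}.
\end{equation}
For the hexagon \eqref{hexagon}, the K\"ahler form of $g_{\mathrm{KE}}$ is $i\partial\bar\partial\varphi$, where $\xi_j=\log|z_j|^2$. Up to an affine function, our $u$ is twice the potential used in \cite{Abreu,BHHPW}.

\subsection{The dual metric and the Toda equation}

From now on assume $P=-P$, so that $\varphi$ is even. Then
\[
\psi(\eta):=-\varphi(i\eta)
\]
is real and analytic for small $\eta\in\R^2$. Its Hessian $(\psi_{jk})$ is positive definite, $\nabla\psi(0)=0$, and $\det(\psi_{jk})=e^\psi$. We keep the letter $F$ for $e^\psi$, and write
\[
\eta=(h,q),\qquad \nabla\psi=(p,y).
\]
Then $\xi=i(h,q)$, $x=i(p,y)$, and
\begin{equation}\label{forms}
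d\psi=p\,dh+y\,dq,\qquad dp\wedge dy=F\,dh\wedge dq.
\end{equation}
These equations are preserved if we apply an element of $SL(2,\R)$ to $(h,q)$ and its inverse transpose to $(p,y)$.

Since $\psi_{11}>0$, the functions $(p,q)$ are local coordinates. Subscripts $p$ and $q$ will always denote derivatives in these coordinates. From $dp=\psi_{11}dh+\psi_{12}dq$ we get
\begin{equation}\label{hessian}
\psi_{11}=\frac1{h_p},\qquad \psi_{12}=-\frac{h_q}{h_p},\qquad \psi_{22}=\frac{F+\psi_{12}^2}{\psi_{11}}.
\end{equation}

\begin{lemma}
We have
\begin{equation}\label{first}
h_p=\frac{F_p}{pF},\qquad y=\psi_q-ph_q,\qquad y_q=Fh_p=\frac{F_p}{p},
\end{equation}
and $F$ satisfies
\begin{equation}\label{toda}
F_{pp}-\frac2pF_p+(\log F)_{qq}=0.
\end{equation}
\end{lemma}

\begin{proof}
The equations \eqref{first} are the components of \eqref{forms}. Closedness of $d\psi$ gives $h_q=-y_p$. Hence
\[
\psi_{qq}=y_q+ph_{qq}=y_q-p\,(y_q)_p=\frac{F_p}p-p\Big(\frac{F_p}p\Big)_p=\frac{2F_p}{p}-F_{pp}.\qedhere
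\]
\end{proof}

\subsection{The surface of a log-algebraic potential}

For the rest of this section, and in Sections \ref{continuation} and \ref{asymptotics}, we assume that $u$ is log-algebraic. The entries $u_{jk}$ of its Hessian are then algebraic on an open set, and hence on all of $P^o$ by analyticity. The matrix $(\psi_{jk})$ is the inverse of $(u_{jk})$ at $x=i(p,y)$. So the field of germs
\[
K=\R(p,y,\psi_{11},\psi_{12},\psi_{22})
\]
is a finite extension of $\R(p,y)$, and $K\otimes_\R\C\cong\C(x,u_{jk})$.

Let $S$ be a smooth projective surface over $\R$ with function field $K$. Then $F\in K$, and $dh$, $dq$ are closed rational one-forms on $S$, defined over $\R$. The functions $h$ and $q$ themselves are only defined locally, up to constants. The operators $\partial_p,\partial_q$ are the rational vector fields dual to $dp,dq$. The identities above hold on $S$.

\begin{lemma}\label{model}
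We can choose $S$ with the following properties.
\begin{enumerate}
\item[(a)] Near each complex point, each of $dh,dq$ is the sum of a holomorphic form and finitely many terms $c_j\,dt_j/t_j$. Here $c_j\in i\R$, and the $t_j$ are local equations of the branches of its polar curves.
\item[(b)] The forms $dh,dq$ are holomorphic at every point of the compact surface $S(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (a) for any smooth model. Let $\alpha$ be $dh$ or $dq$. At a general point of a curve $\{t=0\}$, closedness gives $\alpha=c\,dt/t+dg$, with $c$ constant and $g$ meromorphic. Pass to a finite cover of $S$ on which the $f_k$ of Definition \ref{def:logalg} are rational. There $i\alpha$ is a real linear combination of the forms $df_k/f_k$. Therefore $g$ has no pole along the curve, and $c\in i\R$. At an arbitrary point, subtract these logarithmic terms for all polar branches through the point. The remainder is holomorphic outside a finite set, and so is holomorphic. This proves (a).

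Since $\alpha$ is defined over $\R$, its residue along an irreducible curve invariant under complex conjugation is real. By (a) this residue is also imaginary, so such a curve is not polar. Hence every real point of a polar curve $C$ lies in the finite set $C\cap\overline C$. Blowing up such a point lowers the intersection number $C\cdot\overline C$. The exceptional curve is invariant under conjugation, so it is not polar. After finitely many blow-ups, (b) holds.
\end{proof}

\section{Continuation}\label{continuation}

We now continue $F$ in the direction of increasing $p$, keeping $q$ fixed. The solution may branch as a function of $\eta$, but ellipticity prevents it from branching along a curve as a function of $(p,q)$.

\begin{proposition}\label{escape}
There are an irreducible curve $E\subset S$, a smooth real point $o\in E$, and real-analytic coordinates $(t,q)$ at $o$, where $q$ is a primitive of $dq$, such that
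\[
E=\{t=0\},\qquad p=t^{-e},\qquad F=t^n\cdot(\text{a positive analytic function})
\]
near $o$, for some integers $e\ge1$ and $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of paths in $S(\R)$.}
The generators $(p,y,\psi_{jk})$ of $K$ map $S$ birationally onto a surface in affine $5$-space. Choose a real polynomial $\Delta$, not identically zero on this surface, such that the part where $\Delta\ne0$ is isomorphic to a Zariski open set $S^o\subset S$. We can arrange that $F$ and $dp\wedge dq$ are regular and nowhere zero on $S^o$. Put $B=S\setminus S^o$.

Choose $p_0>0$ and an open interval $I$ so that $\{p_0\}\times I$ lies in the original coordinate neighbourhood and $\Delta\ne0$ on it. By \eqref{hessian} and \eqref{first}, $y_q>0$ on this segment. For $q\in I$, let $p^*(q)\in(p_0,\infty]$ be the supremum of those $p_1$ for which $F$ extends to a positive analytic function near $[p_0,p_1]\times\{q\}$. Then $F$ is analytic on the connected open set
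\[
\Omega=\{(p,q):q\in I,\ p_0<p<p^*(q)\}.
\]
By \eqref{first}, $h$ and $y$ extend analytically to $\Omega$. By \eqref{hessian}, the $\psi_{jk}$ extend meromorphically. We obtain an analytic map
\[
\Phi=(p,y,\psi_{jk}):\Omega\setminus Z\longrightarrow S^o(\R),
\]
where $Z$ is an analytic subset meeting each line $q=\text{const}$ in a discrete set. The map $\Phi$ pulls back $p$ to $p$ and $dq$ to $dq$, so it is a local diffeomorphism.

It is also injective. Indeed, suppose $\Phi(p,q)=\Phi(p',q')$. Then $p=p'$, and the two local inverses of $\Phi$ differ by a translation in $q$. So $y(\cdot,q)=y(\cdot,q')$ near $p$, and hence on $[p_0,p]$. Since $y(p_0,\cdot)$ is strictly increasing, $q=q'$.

As $S$ is projective, each path $\gamma_q=\Phi(\cdot,q)$ extends analytically across $Z$. Fix a Riemannian metric on $S(\R)$. Injectivity, the coarea formula and Lemma \ref{model}(b) give
\[
\int_I\operatorname{length}(\gamma_q)\,dq\le\int_{S(\R)}|dq|\,dA<\infty.
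\]
So for almost every $q$, the path $\gamma_q$ converges to a point of $S(\R)$ as $p\to p^*(q)$.

\emph{Step 2: choosing a general path.}
Only finitely many of these paths converge to any given point $o$. To see this, let $Q$ be the local primitive of $dq$ with $Q(o)=0$. The tail of such a path lies in $\{Q=0\}$, which near $o$ is a finite union of arcs starting at $o$. The tail covers an initial piece of one of these arcs, and by injectivity no two paths use the same arc.

There is a finite set $T\subset B(\R)$ such that the following hold at every other real point of $B$:
\begin{itemize}
\item $B$ is a smooth curve, with real local equation $t=0$;
\item each of $p$, $F$ and $dp\wedge dq$ is a power of $t$ times a non-vanishing factor;
\item either $dq$ restricts to a non-vanishing form on $B$, or it has a primitive equal to a positive power of $t$ times a unit.
\end{itemize}
Fix $q_0\in I$ such that $\gamma=\gamma_{q_0}$ converges to a point $o\notin T$, and write $p^*=p^*(q_0)$.

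If $o\in S^o$, then $p^*<\infty$, the functions $(p,q)$ are coordinates at $o$, and $F$ is analytic and positive there. This contradicts the definition of $p^*$. So $o$ lies on a component $E$ of $B$. The second alternative for $dq$ would force the tail of $\gamma$ into $B$, which is impossible. Hence $(t,q)$ are coordinates at $o$, where we normalise the primitive $q$ to equal $q_0$ on the tail. Since $p$ increases strictly along $\gamma$, we may assume that the tail lies in $\{t>0\}$.

\emph{Step 3: $p^*$ is infinite.}
Suppose that $p^*<\infty$. Then $p$ is analytic at $o$, with $p(o)=p^*>0$. Along the lines $q=\text{const}$ we have $dh=dF/(pF)$ by \eqref{first}. Since $dh$ is regular at $o$, the function $F$ has neither a zero nor a pole along $E$. Thus $F(o)>0$.

Let $p_E(q)$ be the restriction of $p$ to $E$, and put $\sigma=p_E(q)-p$. By our condition on $dp\wedge dq$, the function $\sigma$ is $t^e$ times a positive unit, for some $e\ge1$. So on $\{t>0\}$ there is a convergent expansion
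\[
F=\sum_{j\ge0}a_j(q)\sigma^{j/e},\qquad a_0>0.
\]
Suppose that a non-integer exponent occurs, and let $\lambda=j/e$ be the least one. In the variables $(\sigma,q)$, the operators $\partial_p$ and $\partial_q$ become $-\partial_\sigma$ and $\partial_q+p_E'\partial_\sigma$. The coefficient of $\sigma^{\lambda-2}$ in \eqref{toda} is therefore
\[
\lambda(\lambda-1)\,a_j\Big(1+\frac{(p_E')^2}{a_0}\Big),
\]
which is not identically zero. So only integer exponents occur. Then $F$ extends to a positive analytic function of $(p,q)$ near $(p^*,q_0)$, again contradicting the definition of $p^*$.

Thus $p$ has a pole along $E$. Both $p$ and $F$ are positive on the tail of $\gamma$, so rescaling $t$ gives the stated form.
\end{proof}

\section{Asymptotics}\label{asymptotics}

Near $o$, every element of $K$ has a convergent expansion in decreasing powers $p^\nu$, $\nu\in\frac1e\Z$, whose coefficients are real-analytic functions of $q$. Primes denote derivatives in $q$. The coefficients extend to algebraic functions along the whole complex curve $E$, and this global constraint drives the argument.

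\subsection{Algebraic functions on the polar curve}

Call a germ $a(q)$ at $o$ \emph{$E$-algebraic} if it is algebraic over the function field $\C(E)$. These germs form a field. It is closed under $d/dq$, because $dq$ restricts to a non-zero rational form on $E$.

Any finite set of $E$-algebraic germs consists of rational functions on some compact Riemann surface $C$ covering $E$. The curve $E$ is not polar for $dh$ or $dq$, so Lemma \ref{model}(a) gives:
\begin{equation}\label{residues}
\text{on any such $C$, the forms $dh$ and $dq$ have at most simple poles, with residues in $i\R$.}
\end{equation}

\begin{lemma}\label{algebraic}\leavevmode
\begin{enumerate}
\item[(a)] The coefficients in the expansion of any element of $K$ are $E$-algebraic.
\item[(b)] If $a$ is $E$-algebraic and $a''$ is constant, then $a$ is constant.
\item[(c)] If $c>0$ is $E$-algebraic and $(\log c)''=0$, then $c$ is constant.
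\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in K$ has leading term $a(q)p^\nu$, then $a^e$ is the restriction to $E$ of $f^ep^{-e\nu}\in K$. The operator $p\partial_p-\nu$ preserves $K$. It removes the leading term and multiplies each other term by a non-zero constant. Induction gives (a).

Suppose that $b$ is $E$-algebraic and $b'$ is constant. Then $db$ is a constant multiple of $dq$, so it has at most simple poles on $C$. Hence $b$ has no poles and is constant. Applying this to $a'$ and then to $a$ gives (b).

In (c) we have $dc/c=\lambda\,dq$ with $\lambda\in\R$. The residues of the left side are integers, and those of the right side are imaginary. So $c$ has no zeros or poles on $C$.
\end{proof}

Write
\[
F=\sum_{\nu\le\mu}F_\nu(q)\,p^\nu,\qquad c:=F_\mu>0.
\]
Equation \eqref{toda} becomes
\begin{equation}\label{series}
\sum_{\nu\le\mu}\nu(\nu-3)F_\nu\,p^{\nu-2}+(\log F)_{qq}=0.
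\end{equation}
Since $(\log F)_{qq}=(\log c)''+O(p^{-1/e})$, we have $F_\nu=0$ whenever $\nu>2$ and $\nu\ne3$. Hence $\mu<2$, $\mu=2$ or $\mu=3$.

The function $h$ is analytic at $o$. Let $h_0(q)$ be its restriction to $E$. By \eqref{first}, $y=-h_0'p+o(p)$ and $y_q=F_p/p$. Therefore
\begin{equation}\label{h0}
h_0''=-3c\quad\text{if }\mu=3,\qquad\qquad h_0''=0\quad\text{if }\mu=2.
\end{equation}

\subsection{Subquadratic growth}

\begin{proposition}\label{sub}
The case $\mu<2$ does not occur.
\end{proposition}

\begin{proof}
The coefficient of $p^0$ in \eqref{series} gives $(\log c)''=0$, so $c$ is constant by Lemma \ref{algebraic}(c). Write
\[
\log F=\mu\log p+\log c+\sum_{j\ge1}a_j(q)p^{-j/e}.
\]
The $a_j$ are $E$-algebraic. Suppose that $a_1,\dots,a_{j-1}$ are constant. Then $F_\nu$ is constant for all $\nu>\mu-j/e$, and in particular for $\nu=2-j/e$. The coefficient of $p^{-j/e}$ in \eqref{series} shows that $a_j''$ is constant. So $a_j$ is constant by Lemma \ref{algebraic}(b).

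By induction, $F_q=0$ near $o$, and hence in $K$. But $\psi=\log F$ has a non-degenerate minimum at $(p,q)=(0,0)$, which is a contradiction.
\end{proof}

\subsection{Cubic growth}\label{cubic}

\begin{proposition}\label{three}
The case $\mu=3$ does not occur.
\end{proposition}

\begin{proof}
\emph{Step 1: the compatibility condition.}
No exponent in $(2,3)$ occurs in $F$. So $(\log F)_{qq}$ has no exponent in $(-1,0)$, and by \eqref{series} no exponent in $(1,2)$ occurs in $F$. Hence
\[
\log F=3\log p+\log c+\frac{F_2}{c}\,p^{-1}+\Theta\,p^{-2}+o(p^{-2}),\qquad
\Theta:=\frac{F_1}{c}-\frac{F_2^2}{2c^2}.
\]
The coefficients of $p^0$, $p^{-1}$ and $p^{-2}$ in \eqref{series} give
\[
2F_2=(\log c)'',\qquad 2F_1=(F_2/c)'',\qquad \Theta''=0.
\]
By Lemma \ref{algebraic}(b), $\Theta$ is constant.

Put $s=-h_0'/3$. This function is $E$-algebraic, being a ratio of rational forms on $E$, and $s'=c$ by \eqref{h0}. So $c$ is an algebraic function of $s$, and on $E$ we have
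\begin{equation}\label{dqdh}
dq=\frac{ds}{c},\qquad dh=-\frac{3s\,ds}{c}.
\end{equation}
Using $d/dq=c\,d/ds$, we find
\[
\frac{F_2}c=\frac{c_{ss}}2,\qquad \frac{F_1}c=\frac{(c\,c_{sss})_s}4,\qquad
\Theta_s=\frac{(c\,c_{sss})_{ss}-c_{ss}c_{sss}}{4}=\frac{(c^2c_{ssss})_s}{4c}.
\]
Thus, for some constant $\kappa$,
\begin{equation}\label{ode}
c_{ssss}=\kappa\,c^{-2}.
\end{equation}

\emph{Step 2: $\kappa=0$.}
Suppose that $\kappa\neq0$. Consider any Puiseux branch of $c$ at any $s_0\in\C$, and let $\beta$ be its leading exponent in $s-s_0$. By \eqref{residues} and \eqref{dqdh}, $\beta\le1$.

If $\beta=1$, the right side of \eqref{ode} has a non-zero term $(s-s_0)^{-2}$. The fourth derivative of a Puiseux series never has such a term. If $\beta<1$ and $\beta\ne0$, comparing leading exponents gives $\beta-4=-2\beta$, so $\beta=4/3$, a contradiction. Hence $\beta=0$. If the branch had a least non-integer exponent $\lambda$, then the exponent $\lambda-4$ would occur on the left of \eqref{ode} but not on the right.

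So every branch of $c$ is holomorphic and non-zero at every point of $\C$. Thus $c$ is an entire algebraic function without zeros, and is therefore constant. This contradicts $\kappa\ne0$.

\emph{Step 3: the residues.}
Now $c$ is a real polynomial in $s$ of degree at most three. We apply \eqref{residues} to the forms \eqref{dqdh}.
\begin{itemize}
\item If $\deg c\le1$, then $dh$ has a pole of order at least two at $s=\infty$.
\item If $\deg c=2$, then $dh$ has a non-zero real residue at $s=\infty$.
\item If $\deg c=3$, then $c$ has a real root. There $dq$ has either a multiple pole or a non-zero real residue.
\end{itemize}
These properties persist on a finite cover, so each case contradicts \eqref{residues}.
\end{proof}

\subsection{Quadratic growth}

\begin{proposition}\label{two}
If $\mu=2$, then $\psi_{12}=0$ after a real linear change of the coordinates $\eta$.
\end{proposition}

\begin{proof}
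\emph{Step 1: the leading term.}
By \eqref{h0}, $h_0$ is affine in $q$. Adding a real multiple of $q$ to $h$ does not change $p$ or $q$. So, after also choosing the constant of integration, we may assume $h_0=0$.

The coefficient of $p^0$ in \eqref{series} gives $(\log c)''=2c$. Put $w=c'/(2c)$. Then $w'=c$ and $(c-w^2)'=0$, so
\[
c=w^2+k,\qquad dq=\frac{dw}{w^2+k}
\]
for a real constant $k$. By \eqref{residues}, $k\ne0$. From \eqref{first} we also obtain
\begin{equation}\label{hy}
h=-\frac2p+O(p^{-1-1/e}),\qquad y=2w+o(1).
\end{equation}

\emph{Step 2: the possible corrections.}
For each $A\in\R$, the function $c(q)(p^2+A)$ solves \eqref{toda}. Suppose that it is not equal to $F$, and write
\[
F=c(q)(p^2+A)\big(1+a(q)p^{-\lambda}+\text{lower order terms}\big),\qquad \lambda>0,\quad a\not\equiv0.
\]
We claim that
\begin{equation}\label{modes}
\text{either $\lambda=1$ and $a$ is a real multiple of $w$, or $\lambda=2$ and $a$ is constant.}
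\end{equation}
The coefficient of $p^{-\lambda}$ in \eqref{toda} gives $a''=(2+\lambda-\lambda^2)ca$. In the variable $w$ this is Legendre's equation
\[
\big((w^2+k)a_w\big)_w=(2+\lambda-\lambda^2)\,a.
\]
By Lemma \ref{algebraic}(a), $a$ is an algebraic function of $w$. At each of the two roots of $w^2+k$, both indicial exponents are zero, so every Puiseux solution there is holomorphic. Hence $a$ is entire and algebraic, that is, a polynomial. Its degree $\ell$ satisfies
\[
\ell(\ell+1)=2+\lambda-\lambda^2\le\tfrac94.
\]
Since $\lambda>0$, we get $(\ell,\lambda)=(1,1)$ or $(0,2)$. In the first case the equation forces the constant term of $a$ to vanish. This proves \eqref{modes}.

\emph{Step 3: removing the corrections.}
Taking $A=0$ in \eqref{modes} gives $F=c(q)p^2\big(1+bw/p+o(1/p)\big)$ for some $b\in\R$. For $\tau\in\R$, make the change
\[
(\hat h,\hat q)=(h,\,q+\tau h),\qquad (\hat p,\hat y)=(p-\tau y,\,y).
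\]
By \eqref{hy}, $\hat q=q-2\tau/p+o(1/p)$ and $\hat p=p-2\tau w+o(1)$. So $(\hat p^{-1/e},\hat q)$ are again coordinates at $o$, and
\[
F=c(\hat q)\,\hat p^{\,2}\Big(1+\frac{(b+8\tau)\,w(\hat q)}{\hat p}+o(1/\hat p)\Big).
\]
We choose $\tau=-b/8$ and drop the hats. We still have $h_0=0$, and Step 2 applies in the new coordinates. Now \eqref{modes} gives $F=c(q)\big(p^2+A+o(1)\big)$ for some constant $A$. Applying \eqref{modes} with this $A$ shows that
\[
F=c(q)(p^2+A).
\]
By \eqref{first}, $h_p=2/(p^2+A)$ is independent of $q$. Since $h_0=0$, it follows that $h_q=0$. Then \eqref{hessian} gives $\psi_{12}=0$ near $o$, and hence in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose that $u$ is log-algebraic. By Propositions \ref{escape}, \ref{sub}, \ref{three} and \ref{two}, there are real linear coordinates in which $\psi_{12}=0$ near the origin. By analyticity, $\varphi_{12}=0$ on $\R^2$. So $\varphi(\xi)=\varphi_1(\xi_1)+\varphi_2(\xi_2)$ for two functions of one variable, and its gradient image is a product of intervals. Thus $P$ is a parallelogram.

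Conversely, a centrally symmetric parallelogram is linearly equivalent to $[-1,1]^2$. There $\partial u/\partial x_j=\log(1+x_j)-\log(1-x_j)$, so $u$ is log-algebraic.
\end{proof}

\section{Applications}\label{applications}

In this section $P$ is the hexagon \eqref{hexagon}. It is centrally symmetric and is not a parallelogram, so Theorem \ref{main}(ii) is a special case of Theorem \ref{classification}.

\subsection{Holomorphic coordinates}

Let $z_1,z_2$ be the standard coordinates on the open orbit, and put $r_j=|z_j|^2=e^{\xi_j}$. The coefficients of $i\partial\bar\partial\varphi$ are $g_{j\bar k}=\varphi_{jk}/(z_j\bar z_k)$. So \eqref{MA} gives
\begin{equation}\label{Fdet}
F=r_1r_2\det(g_{j\bar k}).
\end{equation}

\begin{lemma}\label{Ftrans}
On no non-empty open set is $F$ an algebraic function of $(r_1,r_2)$.
\end{lemma}

\begin{proof}
Otherwise $x_j=-r_j\,\partial_{r_j}F/F$ is algebraic in $r$. The map $r\mapsto x$ is a local diffeomorphism, so $r$ is algebraic in $x$. Then $\nabla u=(\log r_1,\log r_2)$ shows that $u$ is log-algebraic, contrary to Theorem \ref{main}(ii).
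\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Automorphisms of $M$ are algebraic, and so are changes between coordinate systems given by rational functions. We may therefore use the toric metric and the standard coordinates. If the $g_{j\bar k}$ were algebraic, \eqref{Fdet} would give a non-trivial polynomial relation $R(z,\bar z,F(z_1\bar z_1,z_2\bar z_2))=0$. By analyticity it remains true when $\bar z$ is replaced by an independent nearby variable $v$. Fixing a general $v$ gives a non-trivial polynomial relation between $r$ and $F(r)$. This contradicts Lemma \ref{Ftrans}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
Suppose the claim is false. By \eqref{Fdet}, $F$ is then algebraic over the fraction field $L$ of
\[
\mathcal R=\C[\xi_1,\xi_2]\big[e^{b\cdot\xi}:b\in\Lambda\big]
\]
for some finitely generated group $\Z^2\subset\Lambda\subset\C^2$. The ring $\mathcal R$ is a Laurent polynomial ring over $\C[\xi_1,\xi_2]$. So it has unique factorisation, and its units are the non-zero constant multiples of the $e^{b\cdot\xi}$.

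The metric is real-analytic at each fixed point of the torus action. Near such a point, $F$ is therefore a convergent power series in two Laurent monomials in $r_1,r_2$. Hence $F$ extends to a holomorphic, $2\pi i\Z^2$-periodic function on a connected tube domain in $\C^2$. Translations by $2\pi i\Z^2$ preserve $L$, so they fix the coefficients of the monic minimal polynomial of $F$ over $L$.

Write a non-zero coefficient in lowest terms as $A/B$. Each of these translations multiplies $A$ and $B$ by the same unit. This unit is constant, because translation preserves the finite set of exponents $b$ occurring in $A$. Comparing terms, the polynomial coefficients in $A$ and $B$ are periodic, hence constant, and all exponents occurring in $A$ and $B$ are congruent modulo $\Z^2$. Thus $A/B\in\C(r_1,r_2)$. So $F$ is algebraic in $r$, contrary to Lemma \ref{Ftrans}.
\end{proof}

\subsection{Symplectic coordinates}

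It remains to treat rational Hessians, with no assumption on their poles or residues. Here we use the full symmetry group $D_6$ of the hexagon, of order twelve. Choose complex linear coordinates $(w_1,w_2)$ on the $x$-plane in which a rotation of order six acts by $(\zeta w_1,\zeta^{-1}w_2)$, with $\zeta=e^{\pi i/3}$. The reflections exchange the two coordinate axes, so $D_6$ preserves no complex line.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose that $\Hess u$ is rational. Then $F$ is rational and $D_6$-invariant, and in the new coordinates
\begin{equation}\label{detw}
\det\Hess u=C_0/F
\end{equation}
for a constant $C_0\ne0$. Expand along the line at infinity into homogeneous rational functions:
\[
\log F=\log G+\sum_{k\ge1}f_k,\qquad \deg G=d,\quad \deg f_k=-k.
\]
The functions $G$ and $f_k$ are $D_6$-invariant.

Differentiating \eqref{legendre} twice gives $(1+x\cdot\nabla)\Hess u=-\Hess\log F$. This determines every homogeneous part of $\Hess u$ except the one of degree $-1$. That part vanishes, because $u$ is even. Thus
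\begin{equation}\label{Hexp}
\Hess u=\Hess\log G+\sum_{k\ge1}\frac{\Hess f_k}{k+1}.
\end{equation}
In particular $\det\Hess u$ has degree at most $-4$, so $d\ge4$.

\emph{Step 1: the leading term.}
Locally write $G=(w_1w_2)^{d/2}Y(t)^d$, where $t=\log(w_1/w_2)$. A direct computation gives
\[
(w_1w_2)^2\det\Hess\log G=d^2\Big(\frac14-\frac{Y_{tt}}{Y}\Big).
\]
If $d>4$, this must vanish by \eqref{detw} and \eqref{Hexp}. Then $Y$ is a linear combination of $e^{\pm t/2}$, so $G$ is a power of a linear form. Its zero set is a $D_6$-invariant line, which is impossible.

So $d=4$, and the leading terms of \eqref{detw} show that $Y^3(Y_{tt}-Y/4)$ is constant. Hence
\[
(Y^2)_{ttt}-(Y^2)_t=2Y^{-2}\big(Y^3(Y_{tt}-Y/4)\big)_t=0.
\]
Therefore $Y^2$ is a linear combination of $e^t$, $1$ and $e^{-t}$, and $G$ is the square of a quadratic form. This form is invariant under the rotation of order three, so it is a multiple of $w_1w_2$. We conclude that $G$ is a constant multiple of $(w_1w_2)^2$.

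\emph{Step 2: the lower order terms.}
Since $F(0)>0$, we have $F\ne G$. Let $f_k$ be the first non-zero correction. We have $\Hess\log G=\operatorname{diag}(-2w_1^{-2},-2w_2^{-2})$. So the terms of degree $-k$ in the logarithm of \eqref{detw} give
\[
\big(w_1^2\partial_{w_1}^2+w_2^2\partial_{w_2}^2\big)f_k=2(k+1)f_k.
\]
Expand $f_k$ as a Laurent series in $w_1/w_2$, that is, in monomials $w_1^aw_2^b$ with $a,b\in\Z$ and $a+b=-k$. Every monomial which occurs satisfies $a(a-1)+b(b-1)=2(1-a-b)$, or equivalently
\[
(2a+1)^2+(2b+1)^2=10.
\]
Hence $|a-b|\in\{1,2\}$. On the other hand, invariance under the rotation of order six requires $a\equiv b\pmod 6$. So $f_k=0$, a contradiction.
\end{proof}

\end{document}
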